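\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,enumitem,mathtools,amssymb,cite}
\usepackage[left=80pt,right=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Lloc}{L^1_{\textup{loc}}}

\begin{document}
\title[A short proof of the segregation limit of traveling waves]{A short proof of the spatial segregation limit of traveling waves for strongly coupled competitive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardin and Hilhorst identified the strong competition limit of monotone traveling waves in two-species systems with nonlinear cross-diffusion and cross-advection. We give a short and elementary proof of their theorem. The overlap of the two profiles is small in total variation, so the waves are approximate solutions of a planar system of ordinary differential equations with continuous right-hand side. We also show that the two compactness assumptions of the theorem can be removed.
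\end{abstract}

\maketitle

\section{Introduction}

Consider two competing populations whose densities $\bU=(u,v)$ solve
\begin{equation}\label{eq:RD}
\partial_t\bU=\partial_x\left(\bD(\bU)\partial_x\bU\right)+\bH(\bU)\partial_x\bU+\bU\circ\bg(\bU)-k\omega(\bU)\begin{pmatrix}1\\ \alpha\end{pmatrix},\quad (t,x)\in\R^2.
\end{equation}
The matrices $\bD=(d_{i,j})$ and $\bH=(h_{i,j})$ describe diffusion and advection, the vector $\bU\circ\bg=(ug_1,vg_2)$ describes growth, the scalar function $\omega$ describes competition, and $k,\alpha$ are positive constants. This class contains the diffusive Lotka--Volterra system, the cross-taxis system of Potts and Petrovskii \cite{PP} and the cross-diffusion system of Shigesada, Kawasaki and Teramoto \cite{SKT}.

A traveling wave $\bU=\bPhi(\xi)$, where $\xi=x-ct$ and $\bPhi=(\phi,\psi)$, satisfies
\begin{equation}\label{eq:TW}
-(\bD(\bPhi)\bPhi')'-(\bH(\bPhi)+c\mathbf{I})\bPhi'=\bPhi\circ\bg(\bPhi)-k\omega(\bPhi)\begin{pmatrix}1\\ \alpha\end{pmatrix}.
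\end{equation}
Girardin and Nadin \cite{GN} determined the limit $k\to+\infty$ in the Lotka--Volterra case, and Girardin and Hilhorst \cite{GH} treated the general case. In the limit, $z=\alpha\phi-\psi$ solves
\begin{equation}\label{eq:limit}
\begin{cases}
-(d(z)z')'-(c+h(z))z'=g(z),\\
z(-\infty)=\alpha,\quad z(+\infty)=-1,\quad z'\leq0,
\end{cases}
\end{equation}
where $g(0)=0$ and
\[
(d,h,g)(s)=
\begin{cases}
\left(d_{1,1}(s/\alpha,0),\ h_{1,1}(s/\alpha,0),\ sg_1(s/\alpha,0)\right)&\text{if }0<s\leq\alpha,\\
\left(d_{2,2}(0,-s),\ h_{2,2}(0,-s),\ sg_2(0,-s)\right)&\text{if }-1\leq s<0.
\end{cases}
\]
The functions $d$ and $h$ may jump at $0$, and their values there play no role. As in \cite{GH}, the equation in \eqref{eq:limit} is an identity in $L^\infty(\R)$, so it can be tested against any function in $L^1(\R)$. In other words, $z$ and $d(z)z'$ belong to $W^{1,\infty}(\R)$ and the equation holds almost everywhere.

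Our purpose is to prove the theorem of \cite{GH} by one-variable calculus and the Arzel\`a--Ascoli theorem. For a monotone wave, the overlap $\min(\alpha\phi,\psi)$ first increases and then decreases, so its total variation is twice its maximum. Segregation at a single point therefore controls all the coupling terms in $L^1$, before any limit is taken. What remains is a small perturbation of a planar system for $z$ and its flux, in which the jumps of $d$ and $h$ no longer appear. The free boundary then needs no separate analysis.

\subsection{The two monostable speeds}\label{sec:speeds}
A \emph{monostable wave} is a nonincreasing classical solution of the equation in \eqref{eq:limit} that goes from $\alpha$ to $0$, or from $0$ to $-1$, as $\xi$ goes from $-\infty$ to $+\infty$. Here $d$ and $h$ are extended to $0$ by continuity from the relevant side. We write $c_\star^+$ for the smallest speed of a wave from $\alpha$ to $0$, and $-c_\star^-$ for the largest speed of a wave from $0$ to $-1$. After a reflection of $\xi$, the number $c_\star^-$ is the smallest speed for
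\begin{equation}\label{eq:reflected}
-(d(z)z')'-(c-h(z))z'=g(z),\quad z(-\infty)=-1,\quad z(+\infty)=0,\quad z'\geq0.
\end{equation}
These minimal speeds are studied in \cite{MM}. The proof of Theorem \ref{thm:main} uses only their definition.

\subsection{Assumptions}
We keep the assumptions of \cite{GH} and their numbering.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item\label{A1} On $[0,1]^2$, the matrix $\bD$ is of class $\mathscr{C}^1$ and $\bH$, $\bg$, $\omega$ are continuous.
\item\label{A2} $d_{1,1}>0$ and $d_{2,2}>0$ on $[0,1]^2$.
\item\label{A3} $d_{1,2}=h_{1,2}=0$ when $u=0$, and $d_{2,1}=h_{2,1}=0$ when $v=0$.
\item\label{A4} $g_1(s,0)$ and $g_2(0,s)$ are positive for $0<s<1$ and vanish for $s=1$.
\item\label{A5} On $[0,1]^2$, $\omega(u,v)>0$ if $uv>0$ and $\omega(u,v)=0$ if $uv=0$.
\item\label{A6} $-c_\star^-<c_\star^+$.
\item\label{A7} For each $k$ larger than some $k^\star>0$, there is a classical solution $(\bPhi_k,c_k)$ of \eqref{eq:TW} with $\phi_k'\leq0\leq\psi_k'$, $\bPhi_k(-\infty)=(1,0)$ and $\bPhi_k(+\infty)=(0,1)$.
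\item\label{A8} For every choice of such waves, $(c_k)_{k>k^\star}$ is bounded.
\item\label{A9} For every choice of such waves, $(\bPhi_k)_{k>k^\star}$ is relatively compact in a H\"older space on each compact interval.
\end{enumerate}
A shifted wave is again a wave, so \ref{A9} gives local equicontinuity after arbitrary shifts.

\subsection{The main result}

\begin{thm}[{Girardin--Hilhorst \cite[Theorem 1.1]{GH}}]\label{thm:main}
Under \ref{A1}--\ref{A9}, the problem \eqref{eq:limit} has exactly one solution $(z,c_\infty)$ with $z(0)=0$. The segregated profile
\[
\bPhi_\infty=(\phi_\infty,\psi_\infty)=(z^+/\alpha,z^-),\qquad z^\pm=\max(\pm z,0),
\]
belongs to $\mathscr{C}^2(\R\setminus\{0\})\cap W^{1,\infty}(\R)$, and the $\bPhi_k$ can be shifted so that
\begin{equation}\label{eq:convergence}
|c_k-c_\infty|+\|\bPhi_k-\bPhi_\infty\|_{L^\infty(\R)}+\|\bPhi_k'-\bPhi_\infty'\|_{L^1(\R)}\to0\quad\text{as }k\to+\infty.
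\end{equation}
The limit has the following properties.
\begin{enumerate}
\item $\phi_\infty$ decreases from $1$ to $0$ in $(-\infty,0)$ and $\psi_\infty$ increases from $0$ to $1$ in $(0,+\infty)$. Each has a nonzero derivative wherever its value lies in $(0,1)$.
\item $-\alpha d_{1,1}(0,0)\phi_\infty'(0^-)=d_{2,2}(0,0)\psi_\infty'(0^+)$.
\item $-c_\star^-<c_\infty<c_\star^+$.
\item If $h_{1,1}$ and $h_{2,2}$ equal the same constant $h_0$, then
\[
\operatorname{sign}(c_\infty+h_0)=\operatorname{sign}\left(\alpha^2-\frac{\int_0^1s\,d_{2,2}(0,s)g_2(0,s)\,\textup{d}s}{\int_0^1s\,d_{1,1}(s,0)g_1(s,0)\,\textup{d}s}\right).
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:wording}
Our wording differs from that of \cite{GH} in two places. Section \ref{sec:wording} shows that both changes are necessary.
\begin{enumerate}[label=(\alph*)]
\item The definition of $c_\star^-$ is printed in \cite[Section 1.1]{GH} with $c+h$ where \eqref{eq:reflected} has $c-h$. Our sign is the one used in the estimates of \cite[Section 3.2.6]{GH}.
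\item Property (1) specifies what ``decreasing'' and ``increasing'' mean. The monotonicity is strict on the whole half-lines if $g_1(s,0)$ and $g_2(0,s)$ are $O(1-s)$, for instance if $\bg$ is Lipschitz. If $\bg$ is only continuous, the value $1$ may be attained.
\end{enumerate}
\end{rem}

The next statement is a complement, which the proof of Theorem \ref{thm:main} does not use.

\begin{prop}\label{prop:bounds}
Under \ref{A1}--\ref{A5}, there are constants $k_0$ and $C$ such that every wave as in \ref{A7} with $k>k_0$ satisfies $|c_k|+\|\bPhi_k'\|_{L^\infty(\R)}\leq C$. Hence \ref{A8} and \ref{A9} hold once $k^\star$ is large enough, and Theorem \ref{thm:main} is true under \ref{A1}--\ref{A7} alone.
\end{prop}

\subsection{Organization of the paper}
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the facts it needs about the scalar equation are proved in Appendix \ref{app}. Section \ref{sec:discussion} contains the comparison with earlier work, the proof of Proposition \ref{prop:bounds} and the justification of Remark \ref{rem:wording}.

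\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has four steps. We set
\[
\ba=(\alpha,-1),\qquad z_k=\ba\cdot\bPhi_k,\qquad m_k=\min(\alpha\phi_k,\psi_k),\qquad J_k=-\ba\cdot\bD(\bPhi_k)\bPhi_k',
\]
and, for $s\in[-1,\alpha]$,
\[
\bS(s)=(s^+/\alpha,s^-),\qquad P(s)=\int_0^sd,\qquad Q(s)=\int_0^sh.
\]
The maps $\bS$, $P$, $Q$ are Lipschitz, and $\mathscr{C}^1$ away from $0$. When they are composed with a monotone locally Lipschitz function $z$, the chain rule holds almost everywhere, because both of its sides vanish inside the interval $\{z=0\}$. We also note that $\|\phi_k'\|_{L^1(\R)}=\|\psi_k'\|_{L^1(\R)}=1$.

\subsection{The overlap is small in total variation}
\begin{proof}
Fix a smooth compactly supported function $\chi\geq\mathbf{1}_{[0,1]}$ and test the first equation of \eqref{eq:TW} against its translates. Since $c_k$ and $\|\bPhi_k'\|_{L^1(\R)}$ are bounded, one integration by parts gives
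\begin{equation}\label{eq:omega}
\sup_{b\in\R}\int_b^{b+1}\omega(\bPhi_k)\leq\frac Ck.
\end{equation}
Let $\xi_k$ be a zero of $z_k$, so that $\bPhi_k(\xi_k)=(\varepsilon_k/\alpha,\varepsilon_k)$ for some $\varepsilon_k\geq0$. By \ref{A9}, the nonnegative functions $\omega(\bPhi_k(\xi_k+\cdot))$ are equicontinuous on $[0,1]$. Thus \eqref{eq:omega} implies $\omega(\varepsilon_k/\alpha,\varepsilon_k)\to0$, and \ref{A5} implies $\varepsilon_k\to0$.

Now $m_k=\psi_k$ to the left of $\xi_k$ and $m_k=\alpha\phi_k$ to the right. So $m_k$ increases from $0$ to $\varepsilon_k$ and then decreases to $0$, which gives $\|m_k\|_{L^\infty(\R)}=\varepsilon_k$ and $\|m_k'\|_{L^1(\R)}=2\varepsilon_k$. Since $\bPhi_k-\bS(z_k)=(m_k/\alpha,m_k)$, we obtain
\begin{equation}\label{eq:overlap}
\|\bPhi_k-\bS(z_k)\|_{L^\infty(\R)}+\|\bPhi_k'-\bS(z_k)'\|_{L^1(\R)}\to0.
\end{equation}
This statement does not depend on how the profiles are shifted.
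\end{proof}

\subsection{An approximate planar system}
\begin{proof}
The competition term disappears from the scalar product of \eqref{eq:TW} with $\ba$:
\[
J_k'-c_kz_k'-\ba\cdot\bH(\bPhi_k)\bPhi_k'=\ba\cdot(\bPhi_k\circ\bg(\bPhi_k)).
\]
The coefficients are uniformly continuous and $\bPhi_k'$ is bounded in $L^1(\R)$. By \eqref{eq:overlap}, replacing $\bPhi_k$ by $\bS_k=\bS(z_k)$ therefore changes $\bD(\bPhi_k)\bPhi_k'$ and $\bH(\bPhi_k)\bPhi_k'$ by $o(1)$ in $L^1(\R)$, and it changes $\bPhi_k\circ\bg(\bPhi_k)$ by $o(1)$ in $L^\infty(\R)$. Using \ref{A3} separately on $\{z_k>0\}$ and $\{z_k<0\}$, we find that almost everywhere
\[
\ba\cdot\bD(\bS_k)\bS_k'=P(z_k)',\qquad\ba\cdot\bH(\bS_k)\bS_k'=Q(z_k)',\qquad\ba\cdot(\bS_k\circ\bg(\bS_k))=g(z_k).
\]
Hence, for any choice of shifts,
\begin{equation}\label{eq:approx}
P(z_k)'=-J_k+o(1),\qquad\left(J_k-c_kz_k-Q(z_k)\right)'=g(z_k)+o(1),
\end{equation}
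where both errors tend to $0$ in $\Lloc(\R)$.
\end{proof}

\subsection{Identification of the limit points}\label{sec:limit_points}
A \emph{front} with speed $c$ is a continuous nonincreasing function $z:\R\to[-1,\alpha]$ such that
\begin{equation}\label{eq:front}
P(z)'=-J,\qquad\left(J-cz-Q(z)\right)'=g(z)
\end{equation}
for some continuous function $J$, called its \emph{flux}. The right-hand sides are continuous, so the derivatives may equally be taken in the distributional or in the classical sense.

\begin{proof}
Let $k\to+\infty$ along an arbitrary sequence. By \ref{A8} we may extract a subsequence on which $c_k\to c$. If $c<c_\star^+$, shift the profiles so that $z_k(0)=\alpha/2$. Otherwise $c>-c_\star^-$ by \ref{A6}, and we shift them so that $z_k(0)=-1/2$. By \ref{A9}, we may assume that $z_k\to z$ locally uniformly.

Let $W_k=J_k-c_kz_k-Q(z_k)$. Then $W_k'\to g(z)$ in $\Lloc(\R)$ by \eqref{eq:approx}. The means $\int_0^1W_k$ are bounded, because $J_k$ is bounded in $L^1(\R)$, so we may assume that they converge. It follows that $W_k$ converges locally uniformly. Hence $J_k$ converges locally uniformly to a continuous function $J$, and \eqref{eq:approx} shows that $z$ is a front with speed $c$ and flux $J$.

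We now apply Theorem \ref{thm:app}(i). If $z(0)=\alpha/2$, then $z$ goes from $\alpha$ to either $0$ or $-1$, and $c<c_\star^+$ excludes $0$. If $z(0)=-1/2$, then $z$ goes from either $\alpha$ or $0$ to $-1$, and $c>-c_\star^-$ excludes $0$. In both cases $(z,c)$ solves \eqref{eq:limit}.

After one more shift, independent of $k$, we have $z(0)=0$. By Theorem \ref{thm:app}(ii), this solution is unique and vanishes only at $0$, and $(\bPhi_\infty,c_\infty)=(\bS(z),c)$ has the regularity and the properties (1)--(4) in Theorem \ref{thm:main}.
\end{proof}

\subsection{Strong convergence}\label{sec:strong}
\begin{proof}
Along the same subsequence, \eqref{eq:approx} gives $P(z_k)'\to-J=P(z)'$ in $\Lloc(\R)$. Write $\bS(z_k)'=\mathbf{T}(z_k)P(z_k)'$, where $\mathbf{T}=\bS'/d$ is bounded and continuous away from $0$, and $\mathbf{T}(0)=\mathbf{0}$. Since $z$ has only one zero, $\mathbf{T}(z_k)\to\mathbf{T}(z)$ almost everywhere. Dominated convergence and \eqref{eq:overlap} then give $\bPhi_k'\to\bPhi_\infty'$ in $\Lloc(\R)$.

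The nonpositive functions $\phi_k'$ and $\phi_\infty'$ have the same integral. Hence, for every $R>0$,
\[
\|\phi_k'-\phi_\infty'\|_{L^1(\R)}=2\int_\R(\phi_k'-\phi_\infty')^+\leq2\int_{-R}^R|\phi_k'-\phi_\infty'|+2\int_{|\xi|>R}|\phi_\infty'|.
\]
The same bound holds for $\psi$, so $\bPhi_k'\to\bPhi_\infty'$ in $L^1(\R)$. Integrating from $-\infty$, we get $\bPhi_k\to\bPhi_\infty$ uniformly.

Finally, let $\delta_k$ be the infimum of the left-hand side of \eqref{eq:convergence} over all shifts of $\bPhi_k$. We have shown that every sequence $k\to+\infty$ has a subsequence along which $\delta_k\to0$. Therefore $\delta_k\to0$, which proves \eqref{eq:convergence}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{On earlier work}

\subsubsection{The singular limit}
The bound \eqref{eq:omega} and the use of $\alpha\phi_k-\psi_k$ are standard in segregation problems; see Dancer, Hilhorst, Mimura and Peletier \cite{DHMP}. We take from \cite{GN,GH} the general scheme of compactness followed by uniqueness, and the choice of the shift according to the limiting speed. The computation that gives property (4) is that of \cite{GH}, in a different variable. The step from local to global $L^1$ convergence is Scheff\'e's argument.

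For constant coefficients, Girardin and Nadin \cite{GN} obtain the continuity of the flux by integrating the limiting equation once. In \cite{GH} this device is set aside, because the limiting derivatives are at first known only as Radon measures. That proof treats the two supports separately, by elliptic regularity and the Hopf lemma, and then rules out a gap between them. The estimate \eqref{eq:overlap} lets us integrate at finite $k$, where the chain rule is available, and these steps disappear.

The same estimate leads to the $L^1$ convergence of the derivatives. In \cite[Section 2.9]{GH}, this convergence is inferred from the weak convergence of probability measures to an absolutely continuous limit. That implication fails in general, as the densities $1+\sin(2\pi n\xi)$ on $[0,1]$ show. Section \ref{sec:strong} supplies the missing argument.

\subsubsection{The scalar equation}
The system \eqref{eq:front} is the classical Li\'enard form of the equation, written with the Kirchhoff transform $P$. Regarding the flux as a function of $z$ and comparing the resulting curves is also classical; see Fife and McLeod \cite{FM} and Malaguti, Marcelli and Matucci \cite{MMM04}. Dr\'abek, Jung, Ko and Zahradn\'ikov\'a \cite{DJKZ} use this method, with an integrated notion of solution like \eqref{eq:front}, for discontinuous coefficients. They require $h$ to be continuous at the middle zero of $g$, which is where ours may jump.

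Appendix \ref{app} is a direct application of this method. It replaces the appendix of \cite{GH}, which relies on a regularization of $d$ and $h$, on the bistable theory of \cite{MMM04} and on the continuous dependence of minimal speeds \cite{MMM10}. We need no existence theory for \eqref{eq:limit}, since Section \ref{sec:limit_points} produces a solution.

\subsection{On the assumptions}
In \cite[Section 3.2]{GH}, assumption \ref{A8} is expected to be superfluous, whereas \ref{A9} is regarded as a real restriction and is verified for particular matrices $\bD$. The next two arguments remove both and prove Proposition \ref{prop:bounds}.

\subsubsection{The speeds are bounded}
\begin{proof}
Suppose that $k\to+\infty$ and $|c_k|\to+\infty$ along a sequence of waves whose speeds have a fixed sign $\sigma\in\{-1,1\}$. By \ref{A4}, there is $s\in(-1,\alpha)$ with $\sigma g(s)<0$. Shift the profiles so that $z_k(0)=s$ and let $\bPsi_k(\tau)=\bPhi_k(|c_k|\tau)$. Then
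\[
-\frac{(\bD(\bPsi_k)\bPsi_k')'}{c_k^2}-\frac{\bH(\bPsi_k)\bPsi_k'}{|c_k|}-\sigma\bPsi_k'=\bPsi_k\circ\bg(\bPsi_k)-k\omega(\bPsi_k)\begin{pmatrix}1\\ \alpha\end{pmatrix}.
\]
Since $\bPsi_k'$ is bounded in $L^1(\R)$, the first two terms tend to $0$ as distributions. The components of $\bPsi_k$ are bounded and monotone, so by Helly's theorem a subsequence converges at every point to some $\bPsi$. Let $\zeta=\ba\cdot\bPsi$.

Dividing the equation by $k$ gives $\omega(\bPsi)=0$, that is $\bPsi=\bS(\zeta)$, almost everywhere. Taking its scalar product with $\ba$ then gives $\zeta'=-\sigma g(\zeta)$ as distributions. A monotone function with a bounded distributional derivative is continuous, so this equation holds classically. Thus $\zeta'(0)=-\sigma g(s)>0$, although $\zeta$ is nonincreasing.
\end{proof}

\subsubsection{The profiles are uniformly Lipschitz}
\begin{proof}
The speeds are now bounded for large $k$, so \eqref{eq:omega} holds. By \eqref{eq:TW}, both $\bD(\bPhi_k)\bPhi_k'$ and its derivative are bounded in $L^1(b,b+1)$, uniformly in $b$ and $k$. Hence $\bD(\bPhi_k)\bPhi_k'$ is bounded in $L^\infty(\R)$.

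By \ref{A2} and \ref{A3}, the matrix $\bD$ is triangular and invertible on $\{uv=0\}$. It is therefore invertible on the compact set $\{\min(\alpha u,v)\leq\eta\}$ for some $\eta\in(0,1)$. So there is $L\geq1$, independent of the wave, such that $|\bPhi_k'|\leq L$ wherever $m_k\leq\eta$.

Suppose that $m_k$ attains the value $\eta$, and let $b$ be the first point where it does. To the left of $b$ we have $m_k'=\psi_k'\leq L$, so $m_k\geq\eta/2$ on $[b-\eta/(2L),b]$. On this interval, \ref{A5} bounds $\omega(\bPhi_k)$ from below by a positive constant, which contradicts \eqref{eq:omega} for large $k$. Thus, for large $k$, we have $m_k<\eta$ and $|\bPhi_k'|\leq L$ everywhere.
\end{proof}

\subsection{On the statement}\label{sec:wording}

\subsubsection{The sign in the definition of $c_\star^-$}
Take $\alpha=1$, $\bD=\mathbf{I}$, $\bH=\frac32\mathbf{I}$, $\bg=(1-u,1-v)$ and $\omega=uv$. This is the symmetric Lotka--Volterra system in a moving frame, which has a monotone wave for every $k>1$ \cite{Gardner,Kanon}. Here $c_\star^+=\frac12$, $c_\star^-=\frac72$ and, by property (4), $c_\infty=-\frac32$. With $c+h$ in \eqref{eq:reflected}, one would find $c_\star^-=\frac12$. Then \ref{A6} would still hold, but property (3) would fail.

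\subsubsection{Strict monotonicity}
Assume that $g_1(s,0)=O(1-s)$, and let $J$ be the flux of the limiting front $z$. By \eqref{eq:ode} below, $N=\alpha-z+J$ satisfies $|N'|\leq CN$ in $(-\infty,0)$. As $N(0)>0$, Gr\"onwall's lemma gives $N>0$. But $J$ vanishes wherever $z$ takes its maximal value $\alpha$, so $\phi_\infty<1$. The argument for $\psi_\infty$ is the same.

Some condition of this kind is needed. Let $f(s)=s^2\sqrt{1-s}$ and take $\alpha=1$, $\bD=\mathbf{I}$, $\bH=\mathbf{0}$,
\[
ug_1(u,v)=f((u-v)^+),\qquad vg_2(u,v)=f((v-u)^+),\qquad\omega(u,v)=\sqrt{\min(u,v)},
\]
with $g_1(0,v)=g_2(u,0)=0$. Then \ref{A1}--\ref{A5} hold, and so does \ref{A6}, because both minimal speeds are positive when $h=0$. The solution of \eqref{eq:limit} is given by $c=0$, $z(0)=0$ and $z'=-(2\int_{|z|}^1f)^{1/2}$. The right-hand side is of order $(1-|z|)^{3/4}$ near $|z|=1$, so $z$ attains $\pm1$.

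To verify \ref{A7}, define $b>0$ by $k^2b^3=18|z'(0)|$ and let $m(\xi)=\frac{k^2}{144}((b-|\xi|)^+)^4$. Then $m''=k\sqrt m$ away from $0$, and $m'(0^\pm)=\pm z'(0)/2$. Since $z''(0)=0$, the pair $(z^++m,z^-+m)$ is of class $\mathscr{C}^2$. For large $k$ we have $|m'|\leq|z'(0)|/2\leq|z'|$ on $[-b,b]$, so this pair is monotone, and it solves \eqref{eq:TW} with $c=0$. Proposition \ref{prop:bounds} provides \ref{A8} and \ref{A9}.

\appendix
\section{Fronts of the scalar equation}\label{app}

Fronts were defined by \eqref{eq:front}. This appendix uses none of the results of Sections \ref{sec:proof} and \ref{sec:discussion}.

\begin{thm}\label{thm:app}
Suppose that \ref{A1}, \ref{A2}, \ref{A4} and \ref{A6} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The limits of a front at $\pm\infty$ belong to $\{-1,0,\alpha\}$. The fronts from $\alpha$ to $-1$ are exactly the solutions of \eqref{eq:limit}. The fronts from $\alpha$ to $0$ or from $0$ to $-1$ are exactly the monostable waves.
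\item The problem \eqref{eq:limit} has at most one solution $(z,c)$ with $z(0)=0$. Such a solution has no other zero, and $(\bPhi_\infty,c_\infty)=(\bS(z),c)$ has the regularity and the properties \textup{(1)--(4)} in Theorem \ref{thm:main}.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Regularity and limits.} On each of $[-1,0]$ and $[0,\alpha]$, the map $P$ is a $\mathscr{C}^2$ diffeomorphism onto its image and $Q$ is $\mathscr{C}^1$. On an interval where a front $z$ does not change sign, \eqref{eq:front} thus shows in turn that $z$ is $\mathscr{C}^1$, that $J$ is $\mathscr{C}^1$ and that $z$ is $\mathscr{C}^2$, with
\begin{equation}\label{eq:ode}
d(z)z'=-J,\qquad J'=(c+h(z))z'+g(z).
\end{equation}
The flux $J=-P(z)'$ is nonnegative and integrable. It is uniformly continuous, because $J-cz-Q(z)$ is Lipschitz and $z$ is continuous with finite limits. Hence $J(\pm\infty)=0$. Integrating the second equation of \eqref{eq:front} over $[\xi,\xi+1]$ and letting $\xi\to\pm\infty$ gives $g(z(\pm\infty))=0$, that is $z(\pm\infty)\in\{-1,0,\alpha\}$. Since $J$ is bounded, \eqref{eq:ode} shows that $z$ and $J$ are Lipschitz. Conversely, solutions of \eqref{eq:limit} and monostable waves are fronts by the chain rule. This proves (i).

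\emph{Positivity of the flux.} If $J=0$ at a point where $g(z)\neq0$, then $J'=g(z)\neq0$ there by \eqref{eq:ode}, which contradicts $J\geq0$. Next, suppose that $z$ goes from $\alpha$ to $-1$ and that $J(\xi_0)=z(\xi_0)=0$. Then $z^+$ and $-z^-$ are fronts, with fluxes $J\mathbf{1}_{\xi<\xi_0}$ and $J\mathbf{1}_{\xi>\xi_0}$. By (i), $c_\star^+\leq c\leq-c_\star^-$, which contradicts \ref{A6}. So, for every front from $b$ to $a<b$,
\[
J>0\quad\text{wherever}\quad a<z<b.
\]
In particular, a solution of \eqref{eq:limit} has a single zero. The regularity of $\bS(z)$ and property (1) follow, and property (2) expresses the continuity of $J$ at that zero.

\emph{Comparison.} A front from $b$ to $a<b$ is one-to-one on $\{a<z<b\}$, so we can write $J=y(z)$. The function $y$ is continuous and positive in $(a,b)$. It extends continuously by $y(a)=y(b)=0$, because $J$ vanishes at infinity and at the extrema of $z$. By \eqref{eq:ode},
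\begin{equation}\label{eq:phase}
y'(s)=c+h(s)-\frac{d(s)g(s)}{y(s)}\qquad\text{for }s\in(a,b)\setminus\{0\}.
\end{equation}
For two such fronts with speeds $c_1$ and $c_2$, the difference $w=y_1-y_2$ satisfies
\begin{equation}\label{eq:difference}
w'(s)=c_1-c_2+\frac{d(s)g(s)}{y_1(s)y_2(s)}\,w(s).
\end{equation}
We claim that, on each of the following intervals where $y_1$ and $y_2$ are both defined,
\begin{equation}\label{eq:comparison}
w\leq\alpha(c_2-c_1)^+\quad\text{on }[0,\alpha],\qquad w\leq(c_1-c_2)^+\quad\text{on }[-1,0].
\end{equation}
Indeed, let $s\geq0$ with $w(s)>0$. Since $w(\alpha)=0$, there is a first zero $t>s$ of $w$. In $(s,t)$ we have $g>0$, hence $w'\geq c_1-c_2$, and so $w(s)\leq(c_2-c_1)(t-s)$. Likewise, if $s\leq0$ and $w(s)>0$, there is a last zero $t<s$. In $(t,s)$ we have $g<0$, and so $w(s)\leq(c_1-c_2)(s-t)$.

\emph{Uniqueness.} Take two solutions of \eqref{eq:limit} vanishing at $0$, with $c_1\geq c_2$. By \eqref{eq:comparison}, $w\leq0$ on $[0,\alpha]$ and, exchanging the two fronts, $w\geq0$ on $[-1,0]$. Thus $w(0)=0$, and \eqref{eq:difference} gives $c_1-c_2=w'(0^+)\leq0$. Hence $c_1=c_2$, and \eqref{eq:comparison}, applied in both orders, gives $y_1=y_2$. The function $y$ determines $z$, because $\xi=\int_{z(\xi)}^0d(s)y(s)^{-1}\,\textup{d}s$ whenever $-1<z(\xi)<\alpha$.

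\emph{The speed.} Let $y_1=y$ and $c_1=c$ correspond to the solution of \eqref{eq:limit}, and let $y_2$ and $c_2$ correspond to a monostable wave. Then $w(0)=y(0)>0$. By \eqref{eq:comparison}, $c_2\geq c+y(0)/\alpha$ for every wave from $\alpha$ to $0$, and $c_2\leq c-y(0)$ for every wave from $0$ to $-1$. This gives property (3). Finally, we multiply \eqref{eq:phase} by $y$ and integrate:
\begin{align*}
\int_{-1}^\alpha(c+h(s))y(s)\,\textup{d}s&=\int_{-1}^\alpha d(s)g(s)\,\textup{d}s\\
&=\alpha^2\int_0^1s\,d_{1,1}(s,0)g_1(s,0)\,\textup{d}s-\int_0^1s\,d_{2,2}(0,s)g_2(0,s)\,\textup{d}s.
\end{align*}
Since $y>0$ in $(-1,\alpha)$, property (4) follows.
\end{proof}

\end{document}
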